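# Sharp GUE asymptotics for random lozenge tilings on a growing number of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the first $k$ lines of a uniformly random lozenge tiling of a trapezoid of width $N$ with the GUE-corners process restricted to the lattice. The boundary data are arbitrary, and $k$ may grow up to a small multiple of an explicit effective dimension. We find the total variation distance up to absolute constants, and we compute its limit. For fixed $k$ this gives a necessary and sufficient condition for the GUE limit. Under the hypotheses of Gorin and Panova, the approximation holds exactly for $k=o(N^\alpha)$, where $\alpha\in\{1/3,1/2,3/5,2/3\}$ is determined by the limit profile.

## 1. Introduction

### 1.1. Overview

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ be a nonconstant signature. Lozenge tilings of the trapezoid encoded by $\lambda$ correspond to integer arrays $\kappa^1\prec\dots\prec\kappa^N=\lambda$, where $\prec$ means $\kappa^{j+1}_i\ge\kappa^j_i\ge\kappa^{j+1}_{i+1}$. Choose such an array uniformly at random. Gorin and Panova [GP, Theorem 5.1 and Corollary 5.2] proved that for fixed $k$ its first $k$ rows, rescaled, converge weakly to the GUE-corners process. They assumed that
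$$\sum_{i=1}^N|\lambda_i/N-f(i/N)|=o(\sqrt N),\qquad \sup_{i,N}|\lambda_i|/N<\infty, \tag{1.1}$$
for a nonconstant, piecewise differentiable, weakly decreasing $f$. We ask for which $\lambda$, on how many lines, and how accurately this approximation holds.

Put $m=\frac1N\sum\lambda_i$, $\rho_i=\frac{N+1}2-i$, $\mu_i=\lambda_i-m+\rho_i$, and
$$A=\max_i|\mu_i|,\qquad v=\frac{\sum\mu_i^2-\sum\rho_i^2}{N(N+1)},\qquad D=\frac{N^2v}{A^2},\qquad \eta=\frac1N+\frac1v .$$
The variable $\kappa^1_1$ has mean $m$ and variance $v$. We call $D$ the *effective dimension*. Under (1.1), $v$, $D$ and $1/\eta$ are all of order $N$.

For $k\le N$ set $\sigma^2=v+\frac{k-1}{12}$ and $x^j_i=(\kappa^j_i+\frac{j+1}2-i-m)/\sigma$. Let $P$ be the law of the first $k$ rows. Let $Q$ be the probability measure on all integer arrays $\kappa^1\prec\dots\prec\kappa^k$ with weights proportional to
$$\prod_{i<j}(x^k_i-x^k_j)\prod_ie^{-(x_i^k)^2/2}.$$
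This is the GUE-corners density [Ba] restricted to the lattice. Our object of study is
$$d=\|P-Q\|_{TV}.$$

The answer depends on a function of one variable. Let $U_i$ be uniform on $[-\frac12,\frac12]$, independent of each other and of the tiling. Put $\xi=(\kappa^1_1-m+U_1+\dots+U_{k-1})/\sigma$ and
$$g(z)=\ln\mathbb Ee^{\sqrt k\,z\xi}-\frac{kz^2}2=\sum_{r\ge3}g_rz^r,\qquad \Theta^2=\sum_{r\ge3}rg_r^2 .$$
Since $\mathbb Ee^{y\kappa_1^1}=s_\lambda(e^y,1^{N-1})/s_\lambda(1^N)$, the $g_r$ are explicit in terms of the normalized Schur function.

**Theorem 1.1.** *There are absolute constants $c,C>0$ with the following properties.*

1. *For all $N$, $\lambda$ and $2\le k\le cD$,*
$$c\min\{1,\Theta+k\eta\}\le d\le C(\Theta+k\eta).$$
*The upper bound also holds for $k=1$.*
2. *Along any sequence of pairs $(\lambda,k)$ with $k/D\to0$,*
$$d=\operatorname{erf}\big(\Theta/\sqrt8\big)+o(1).$$

The range of $k$ is of the right order.

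**Proposition 1.2.** *If $2\le k\le\min(N,cv)$, then $d\ge\max\{c(k\eta)^2,\ 1-CD/k\}$.*

*Remark.* Two regimes are not settled here. The first is $k\ge cv$, where the GUE spacing $\sigma/\sqrt k$ is no longer large compared with the lattice mesh. The second is $k\asymp D$ with $k\eta$ small. It occurs only when $A^2$ is much larger than $\frac1N\sum\mu_i^2$, and so never under (1.1).

### 1.2. Our method

The proof has three ingredients.

1. A recurrence in the dimension gives a zero-free disc for the normalized Schur function, uniformly in $\lambda$.
2. The law of row $k$ is a product of two determinants. We expand one of them in Hermite functions. The coefficients are hook Schur functions of $g$, up to an error $O(k\eta)$. Fourier inversion turns this expansion into an $\ell^1$ approximation of $P$.
3. The same coefficients give the moments of linear statistics, which yield the matching lower bounds.

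### 1.3. Application: A fixed number of lines

**Corollary 1.3.** *For all $N,\lambda,k$ we have $d\le C\sqrt{k^3/D}$. For any sequence of signatures with $N\to\infty$, the following are equivalent:*

- (a) *$D\to\infty$;*
- (b) *for every fixed $k$, the array $(x_i^j)_{i\le j\le k}$ converges weakly to the GUE-corners process;*
- (c) *some affine normalization of $\kappa^1_1$ converges weakly to $N(0,1)$.*

### 1.4. Application: Thresholds for a limit profile

Assume (1.1). Let $\varkappa_r$ be the $r$th free cumulant of the law of $f(U)+\frac12-U$, with $U$ uniform on $[0,1]$, minus that of the law of $\frac12-U$. For $r\ge2$ these are the coefficients of the quantized $R$-transform of [BG], and $\varkappa_2>0$ is the constant $S(f)$ of [GP].

Let $r$ be the least index in $\{3,4,5\}$ with $\varkappa_r\ne0$, and let $r=6$ if there is none. Put
$$K=\frac{\varkappa_r^2}{r\varkappa_2^r}\quad(r\le5),\qquad K=\frac{\varkappa_6^2}{6\varkappa_2^6}+\frac1{1440^2\varkappa_2^4}\quad(r=6).$$

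**Corollary 1.4.** *If $k=o(N)$ and $k/N^{1-2/r}\to s\in[0,\infty]$, then $d\to\operatorname{erf}\sqrt{Ks^r/8}$. In particular, $d\to0$ if and only if $k=o(N^{1-2/r})$. All four values of $r$ occur.*

*Example.* For the regular hexagon, $\lambda$ has $N/2$ parts equal to $N/2$ and $N/2$ zeros. Then $\varkappa_2=\frac3{16}$, $\varkappa_3=0$ and $\varkappa_4=-\frac{13}{256}$. For $k\sim s\sqrt N$ we get $d\to\operatorname{erf}\big(13s^2/(36\sqrt2)\big)$.

### 1.5. Comparison with other approaches

The GUE limit in tilings goes back to [JN, OR]. Novak [No] replaced the first condition in (1.1) by weak convergence of the profile, and Cuenca [Cu] treated continuous $\beta$-analogues. Aggarwal and Gorin [AG] reached general domains, which we do not consider. All these results give weak convergence for fixed $k$. For corners of Hermitian matrices with prescribed spectrum, Meckes and Meckes [MM] proved a Wasserstein bound, typically of order $k^2/\sqrt N$.

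The model for our statements is the theory of Wishart matrices. There the threshold $N^{1/3}$ is due to [BDER, JL], an error-function profile to [RR], and a hierarchy of further exponents to [CW]. We know of no earlier result of this kind for tilings.

We start from the Schur function formulas of [GP]. Determinantal formulas for the law of one row were found in [BO, Pe]. The link with free cumulants is from [GM, BG]. Proposition 3.4 adapts the classical recursion for Faber polynomials. Reading off the fluctuations of linear statistics from recurrence coefficients is an idea of Breuer and Duits [BD]. The obstruction at $k\gg D$ is an outlier, as in [BBP].

## 2. Definitions and setup

The letters $c,C$ denote positive absolute constants that may change from line to line. Subscripts indicate dependence on parameters. We write $\mathbf i=\sqrt{-1}$, $p_r(\mu)=\sum\mu_i^r$, and
$$\varepsilon=\sqrt{k/D},\qquad \mathcal E=\Theta+k\eta .$$
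Since $A\ge N/4$ and $Nv\le A^2$, we have $D\le\min(N,16v)$ and $\eta D\le17$.

Given row $k$, the lower rows are uniform under both $P$ and $Q$. Their number is proportional to $\Delta(x)=\prod_{i<j}(x_i-x_j)$, where $x=x^k$. So we may regard $P$ and $Q$ as laws of $x_1>\dots>x_k$ in the lattice $\mathbb L=\sigma^{-1}(\mathbb Z+\frac{k+1}2-m)$.

Let $\gamma(x)=e^{-x^2/2}/(\sigma\sqrt{2\pi})$. Define the Hermite polynomials by $e^{tx-t^2/2}=\sum h_n(x)t^n/\sqrt{n!}$. Cauchy's estimate gives
$$|h_j(x)|\le e^{\sqrt k|x|+k/2}\qquad(j<k).\tag{2.1}$$
For a partition $\nu$ with at most $k$ parts put
$$\Psi_\nu=\det\big[h_{\nu_j+k-j}(x_i)\sqrt{\gamma(x_i)}\big]_{i,j=1}^k,\qquad \Psi=\Psi_\varnothing,\qquad H_\nu=\Psi_\nu/\Psi .$$
Then $Q=\Psi^2/\|\Psi\|^2$. Unmarked norms are $\ell^2$ norms, or Hilbert–Schmidt norms for matrices.

**Lemma 2.1.** *Let $\sigma\ge1$. The Gram matrix of the $\Psi_\nu$ with $\nu_1+k\le\sigma^2$ is $1+O(e^{-\sigma^2})$ in operator norm. So is the Gram matrix of the $h_n\sqrt\gamma$ with $n\le\sigma^2$.*

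*Proof.* By Poisson summation, for some $|\omega|=1$,
$$\sum_{x\in\mathbb L}\gamma(x)e^{(t+s)x-(t^2+s^2)/2}=e^{ts}\sum_{n\in\mathbb Z}\omega^ne^{2\pi\mathbf i\sigma n(t+s)-2\pi^2\sigma^2n^2}.$$
For $|t|=|s|=\sigma$ this is $e^{ts}+O(e^{-6\sigma^2})$. Cauchy's estimate gives $\sum h_nh_{n'}\gamma=\delta_{nn'}+O(e^{-6\sigma^2})$ for $n,n'\le\sigma^2$. The Gram matrix of the $\Psi_\nu$ is a principal submatrix of the $k$th exterior power of this matrix. ∎

We use standard facts on symmetric functions [Ma, Chapter I]. Write $s_\nu[g]$ for the image of $s_\nu$ under $p_r\mapsto rg_r$. The Cauchy identity reads $\sum_\nu s_\nu[g]^2=e^{\Theta^2}$.

Let $X=(X_{ba})_{0\le b<k,\,a\ge1}$ be a real matrix. For $\nu=(a_1-1,a_2-1,\dots\mid b_1,b_2,\dots)$ in Frobenius notation put $X_\nu=\det[(-1)^{b_i}X_{b_ia_j}]$, and put $X_\varnothing=1$. These are the maximal minors of $X$ extended by an identity block. Hence
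$$\sum_\nu X_\nu^2=\det(1+XX^T)\le e^{\|X\|^2},\qquad \sum_\nu|X_\nu|\le e^{\sum|X_{ba}|},\tag{2.2}$$
$$\sum_\nu X_\nu s_\nu(z_1,\dots,z_k)=\Delta(z)^{-1}\det\Big[z_i^{k-1}\Big(z_i^{-b}+\sum_aX_{ba}z_i^a\Big)\Big]_{i,b}.\tag{2.3}$$

## 3. Integral and determinantal formulas

Throughout, the variables $y,t,z$ are related by $t=\sigma y=\sqrt k\,z$.

### 3.1. The law of one row

Put $\chi(w)=\prod(w-\mu_i)$ and $W(y)=\frac1{2\pi\mathbf i}\oint e^{yw}\,dw/\chi(w)$, where the contour encloses all poles. Define
$$\sum_n\alpha_nu^n=\exp\sum_{r\ge2}\frac{p_r(\mu)}ru^r,\qquad \Phi_M(y)=\sum_{n\ge0}\frac{M!}{(M+n)!}\alpha_ny^n .\tag{3.1}$$
Expanding $1/\chi$ at infinity gives $W^{(b)}=y^{M}\Phi_M/M!$ with $M=N-1-b$.

In our coordinates, [GP, Theorems 1.1 and 1.2] state that
$$e^{-m\sum y_i}\frac{s_\lambda(e^{y_1},\dots,e^{y_k},1^{N-k})}{s_\lambda(1^N)}\prod_{i<j}2\sinh\frac{y_i-y_j}2=\mathrm{const}\cdot\det\left[\frac{W^{(b)}(y_i)}{(2\sinh(y_i/2))^{N-k}}\right]_{1\le i\le k,\ 0\le b<k}.\tag{3.2}$$
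The constant is $(N-1)!$ when $k=1$. Consequently
$$e^{t^2/2+g(z)}=\Phi_{N-1}(y)\Big(\frac{y/2}{\sinh(y/2)}\Big)^{N-k}.\tag{3.3}$$

Introduce the operator
$$\mathcal D=\frac1{N-1}W^{-1}\partial_zW=\frac{q(z)}z+\frac{\partial_z}{N-1},\qquad q(z)=\frac{\Phi_{N-2}(y)}{\Phi_{N-1}(y)}=1+\sum_{i\ge2}q_iz^i .$$
For a polynomial $\Pi$ of degree less than $k$ put
$$\hat\varphi_\Pi(t)=\frac{t^{k-1}e^{t^2/2+g(z)}}{\sqrt{(k-1)!}}\,\Pi(\mathcal D)1=\frac{(N-1)!\,\sigma^{k-1}}{\sqrt{(k-1)!}\,(2\sinh\frac y2)^{N-k}}\oint\Pi\Big(\frac{\sqrt k\,w}{(N-1)\sigma}\Big)\frac{e^{yw}\,dw}{2\pi\mathbf i\,\chi(w)} .\tag{3.4}$$

**Proposition 3.1.** *We have $\hat\varphi_\Pi(t)=\sum_x\varphi_\Pi(x)e^{tx}$ for a finitely supported function $\varphi_\Pi$ on $\mathbb L$. For any basis $\Pi_0,\dots,\Pi_{k-1}$ of the polynomials of degree less than $k$, $P(x)$ is proportional to $\Delta(x)\det[\varphi_{\Pi_b}(x_i)]$.*

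*Proof.* For $b<k$, the function $e^{-\mu_1y}W^{(b)}$ is a Laurent polynomial in $e^y$ that vanishes to order at least $N-k$ at $y=0$. This gives the first claim. By the branching rule and Weyl's formulas, the left side of (3.2) is proportional to $\sum_xP(x)\Delta(x)^{-1}\det[e^{t_ix_j}]$. Compare coefficients. ∎

### 3.2. A zero-free disc

**Lemma 3.2.** *In (3.1), replace $p_r(\mu)$ by complex numbers $\pi_r$ with $|\pi_r|\le BA_1^{r-2}$, where $B\le NA_1^2$. For $M\ge N/2$ and $|y|\le N/(12A_1)$ we have $\Phi_M(y)\neq0$ and*
$$|\Phi_{M-1}/\Phi_M-1|\le6B|y|^2/M^3\le1/3 .$$
*Moreover, $|\ln\Phi_{N-1}(y)|\le CB|y|^2/N^2$.*

*Proof.* The identity $n\alpha_n=\sum_r\pi_r\alpha_{n-r}$ gives
$$\Phi_{M-1}-\Phi_M=\sum_{r\ge2}\pi_ry^r\frac{(M-1)!}{(M+r)!}\,\Phi_{M+r}.\tag{3.5}$$
As $M\to\infty$, $\Phi_M\to1$ locally uniformly. So we may use downward induction on $M$, starting where all consecutive ratios are within $1/3$ of $1$. The induction hypothesis gives $\Phi_M\ne0$ and $|\Phi_{M+r}/\Phi_M|\le2^r$. Since $2A_1|y|/M\le1/3$, summing (3.5) gives the bound. Finally, $\ln\Phi_{N-1}=\sum_{M\ge N}\ln(\Phi_{M-1}/\Phi_M)$. ∎

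**Proposition 3.3.** *If $k\le v$, then $D\ge1/4$ and*
$$|g_r|\le k(C\varepsilon)^{r-2},\qquad D^{-2}\le C\big(k^{-2}|g_4|+\eta\big).\tag{3.6}$$
*In particular, $\Theta\le Ck\varepsilon$ when $\varepsilon$ is small.*

*Proof.* The vector $\mu-\rho$ is decreasing with zero sum, so $\mu$ majorizes $\rho$. Apply Karamata's inequality on $[-A,A]$ to the convex functions $\binom r2A^{r-2}x^2\pm x^r$ and, for even $r$, $x^r-(|x|-N/2)_+^r$. With $\delta_r=p_r(\mu)-p_r(\rho)$ this gives
$$|\delta_r|\le\tbinom r2A^{r-2}\delta_2,\qquad \delta_r\ge(A-N/2)_+^r\quad(r\text{ even}).$$
As $\delta_2=N(N+1)v$ and $v\ge1$, the case $r=2$ gives $D\ge1/4$.

Take $\pi_r=p_r(\rho)+\zeta\delta_r$ with complex $|\zeta|\le NA^2/\delta_2$. This disc contains $1$, and on it $|\pi_r|\le N(2A)^r$. By Lemma 3.2, $\ln\Phi_{N-1}$ is analytic in $\zeta$ and bounded by $CA^2|y|^2/N$ for $|y|\le N/(24A)$. By the Schwarz lemma, its values at $\zeta=1$ and $\zeta=0$ differ by at most $Cv|y|^2$.

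At $\zeta=0$, which is the case $\lambda=0$, we have $\Phi_{N-1}=(\sinh(y/2)/(y/2))^{N-1}$. So (3.3) gives $|g(z)|\le Ck|z|^2$ for $|z|\le c/\varepsilon$. This proves the first bound in (3.6).

With $(N)_j$ the rising factorial, the coefficient of $y^4$ in $\ln\Phi_{N-1}$ is
$$\frac{\pi_4}{4(N)_4}+\frac{\pi_2^2}8\Big(\frac1{(N)_4}-\frac1{(N)_2^2}\Big).$$
Subtracting its values at $\zeta=1$ and $\zeta=0$ gives $\sigma^4g_4/k^2=\delta_4/(4(N)_4)+O(v^2\eta)$. Since $\delta_4\ge A^4/8-N^4/16$, the second bound follows. ∎

### 3.3. Hermite coefficients

From here through Section 5.3 we assume that $\varepsilon$ is small enough. In particular, $D$ is large and $k\le\min(v,N/4)$.

**Proposition 3.4.** *For $0\le b<k$ there is a real polynomial $V_b$ of degree $b$ such that*
$$F_b:=V_b(\mathcal D)1=z^{-b}+\sum_{a\ge1}\Gamma_{ba}z^a,\qquad |\Gamma_{ba}|\le Ck\eta(C\varepsilon)^{a+b-2},\qquad |V_b(\zeta)|\le C^b(1+|\zeta|)^b .$$

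*Proof.* Apply Lemma 3.2 with $B=p_2(\mu)\le2N^3v\eta$. For $\varrho=c/\varepsilon$ it gives $\delta:=\sum_{i\ge2}|q_i|\varrho^i\le Ck\eta\varrho^2\le1$. Set $F_0=1$ and
$$\Big(1-\frac b{N-1}\Big)F_{b+1}=\mathcal DF_b-\sum_{i=2}^{b+1}q_iF_{b+1-i}-\frac N{N-1}\Gamma_{b1}.\tag{3.7}$$
Then $F_{b+1}$ has the required form, and
$$\Big(1-\frac b{N-1}\Big)\Gamma_{b+1,a}=q_{a+b+1}+\Big(1+\frac{a+1}{N-1}\Big)\Gamma_{b,a+1}+\sum_{i=2}^aq_i\Gamma_{b,a+1-i}-\sum_{i=2}^bq_i\Gamma_{b+1-i,a}.$$
Put $\varrho_b=\varrho(1-1/N)^b\ge\varrho/2$ and $K_b=\varrho^b\sum_a|\Gamma_{ba}|\varrho_b^a$. Since $(1+\frac a{N-1})(1-\frac1N)^a\le1$, we obtain
$$\tfrac12K_{b+1}\le\delta+2K_b+2K_b+\max_{j\le b}K_j .$$
Thus $K_b\le12^b\delta$, which is the bound on $\Gamma$. The bound on $V_b$ follows from (3.7) by induction, because $\sum|q_i|$ and $\Gamma_{b1}$ are bounded. ∎

Write $e^{\pm g}=\sum e^\pm_iz^i$ and take $\Pi_b=\sum_{i=0}^be_i^-V_{b-i}$. Then $e^g\,\Pi_b(\mathcal D)1=z^{-b}+\sum_{a\ge1}G_{ba}z^a$, where
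$$G_{ba}=G^0_{ba}+\sum_{0\le i<b,\ 0\le j<a}e_i^-e_j^+\Gamma_{b-i,a-j},\qquad G^0_{ba}=\sum_{i=0}^be_i^-e^+_{a+b-i}=(-1)^bs_{(a,1^b)}[g].\tag{3.8}$$
By Giambelli's formula, $G^0_\nu=s_\nu[g]$.

For $j=k-1-b$ let $\varphi_j=\sqrt{(k-1)!/(j!\,k^b)}\,\varphi_{\Pi_b}$. The prefactor is at most $1$. By (3.4),
$$\hat\varphi_j(t)=e^{t^2/2}\Big(\frac{t^j}{\sqrt{j!}}+\sum_{a\ge1}\frac{R_{ba}\,t^{k-1+a}}{\sqrt{(k-1+a)!}}\Big),\qquad R_{ba}=G_{ba}\prod_{i=-b}^{a-1}\Big(1+\frac ik\Big)^{1/2}.\tag{3.9}$$
Thus $\sum_xh_n\varphi_j$ equals $\delta_{nj}$ for $n<k$, and equals $R_{ba}$ for $n=k-1+a$. Proposition 3.1 and the Cauchy–Binet formula give
$$P(x)=\det[h_j(x_i)]\det[\varphi_j(x_i)],\qquad \mathbb E_PH_\nu=R_\nu=G_\nu\prod_{(i,j)\in\nu}\Big(1+\frac{j-i}k\Big)^{1/2}.\tag{3.10}$$
Finally, the functions $\Pi_b(\mathcal D)1$ are unitriangular combinations of the $F_b$. So (2.3) shows that
$$G_\nu\text{ is the coefficient of }s_\nu\text{ in }\ \tau=\exp\Big(\sum_rg_rp_r\Big)\sum_{\nu'}\Gamma_{\nu'}s_{\nu'} .\tag{3.11}$$

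## 4. Asymptotic analysis

Put $n=5+\lceil6\ln k/\ln(1/\varepsilon)\rceil$. By (3.6),
$$\sum_{r>n}200^r|g_r|\le Ck^3D^{-2}\varepsilon^{(n-5)/2}\le CD^{-2},\qquad D^{-2}\le C\mathcal E .\tag{4.1}$$
For any given constant $C$, we have $C^n\le C^6k^{1/100}$ once $\varepsilon$ is small. Put $L=\lfloor c_1D\rfloor$, where $c_1$ is a small absolute constant fixed before $\varepsilon$. Thus $k\le L$ and $k+L\le\sigma^2$.

In this section we assume $\Theta\le T$ for a fixed $T$, and the required smallness of $\varepsilon$ may depend on $T$.

### 4.1. The matrix of coefficients

**Proposition 4.1.** *We have $\|G\|\le C_T\mathcal E$. After restriction to the columns $a\le L$,*
$$\|R-G^0\|\le C_T(k\eta+k^{-1/2}\mathcal E).$$
*Moreover, $\sum_{a>L}|G_{ba}|(3\sqrt{L/k})^a\le C_Te^{-L}$ for each $b$.*

*Proof.* The Cauchy identity gives $\|G^0\|^2\le e^{\Theta^2}-1$ and $\sum_i(e^\pm_i)^2\le e^{\Theta^2}$. Since $\sum|\Gamma_{ba}|\le Ck\eta$, (3.8) gives $\|G-G^0\|\le Ck\eta\,e^{\Theta^2}$.

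Let $M(\varrho)=\sum|g_r|\varrho^r$. For $1\le\varrho\le c/\varepsilon$, (3.6) and (4.1) give
$$M(\varrho)\le Ck\varepsilon\varrho^3,\qquad M(\varrho)\le3\Theta\varrho^5+Ck\varepsilon^4\varrho^6\le C\mathcal Ek^3\varrho^6,\qquad M(200)\le C_Tk^{1/100}.$$
Since $\sum_{i\ge1}|e_i^\pm|\varrho^i\le e^{M(\varrho)}-1$, it follows from (3.8) that
$$|G_{ba}|\le C\mathcal Ek^3\varrho^6e^{2M(\varrho)}\varrho^{-a-b}.\tag{4.2}$$

Suppose $a+b\ge k^{1/4}$ and $a\le L$. Take $\varrho=100\sqrt{1+a/k}$. If $a\le k$, then $2M(\varrho)\le C_T+a+b$. If $a\ge k$, then $2M(\varrho)\le Ca\sqrt{a/D}\le a$, by the choice of $c_1$. The product in (3.9) is at most $(1+a/k)^{a/2}$. Hence $|R_{ba}|+|G_{ba}|\le C_T\mathcal E2^{-a-b}$.

If $a+b<k^{1/4}$, that product is $1+O(k^{-1/2})$. Together these give $\|R-G\|\le C_Tk^{-1/2}\mathcal E$ on the columns $a\le L$.

For the last claim use (4.2) with $\varrho=100\sqrt{1+L/k}$. The sum is at most $C_TL^3e^L\sum_{a>L}(3/100)^a$. ∎

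### 4.2. Values at high frequencies

**Lemma 4.2.** *Suppose $\deg\Pi<k$ and $|\Pi(\zeta)|\le(1+|\zeta|)^k$ on $\mathbb C$. For real $\theta$ with $3\sqrt L\le|\theta|\le\pi\sigma$,*
$$|\hat\varphi_\Pi(\mathbf i\theta)|\le\frac{C^k|\theta|^k}{\sqrt{(k-1)!}}\Big(1+\frac{\theta^2}{25D}\Big)^{-D/16}.$$

*Proof.* By symmetry let $\theta>0$. In this proof put $y=\theta/\sigma\in(0,\pi]$, $u=N/y$ and $h=1+\frac N2\cot\frac y2$. Then $N^2/4+h^2\le25u^2$. In (3.4), deform the contour into the line $w=s-\mathbf ih$, $s\in\mathbb R$.

First consider $\chi_0(w)=\prod(w-\rho_i)$. For $|s'|\le\frac12$, the midpoint rule and monotonicity give
$$\ln|\chi_0(s'-\mathbf ih)|\ge\frac12\int_{-N/2}^{N/2}\ln(x^2+h^2)\,dx-\frac14\ge N\ln\frac N{2e\sin(y/2)}+y(h-1)-\frac14 .$$
In the last step we replaced $h$ by $h-1$ and evaluated the integral. By Stirling's formula,
$$\frac{(N-1)!\,e^{yh}}{(2\sin(y/2))^{N-1}|\chi_0(s'-\mathbf ih)|}\le\frac{C\sqrt N}u .\tag{4.3}$$

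Next we compare $\chi$ with $\chi_0$. Let $d_1\le\dots\le d_N$ be the distances from $s$ to the $\mu_i$. Let $d_1'\le\dots\le d'_N\le N/2$ be its distances to the $N$ nearest points of $\mu_1+\mathbb Z$. The $d_i'$ are the numbers $|s'-\rho_i|$ for some $|s'|\le\frac12$. The $\mu_i$ are distinct points of $\mu_1+\mathbb Z$, so
$$0\le d_i^2-d_i'^2\le2(A^2+s^2),\qquad \sum_i(d_i^2-d_i'^2)\ge\delta_2+Ns^2-N/4\ge DA^2+Ns^2 .$$
Put $X=1+2(A^2+s^2)/(25u^2)$. Concavity of the logarithm gives
$$\frac{|\chi(w)|}{|\chi_0(s'-\mathbf ih)|}\ge X^{\frac{DA^2+Ns^2}{4(A^2+s^2)}}\ge X^{\frac D8+\frac{Ns^2}{8(A^2+s^2)}}.$$
The last step uses $D\le N$.

We have $|w|\le5u\sqrt X$ and $\theta\ge\sqrt k$, so the factor $\Pi$ in (3.4) is at most $11^kX^{k/2}$. Also $\theta^2/(2D)\le(A/u)^2\le\theta^2/D$. Therefore
$$X\ge1+\frac{\theta^2}{25D}\Big(1+\frac{s^2}{A^2}\Big),\qquad\text{where }\ \theta^2/D\ge c_1 .$$
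Splitting at $|s|=A$ shows that $\int X^{-Ns^2/(8(A^2+s^2))}ds\le CA/\sqrt N$. Combine these bounds with (4.3), $2\sigma\sin(y/2)\le\theta$, $A/u\le\theta$ and $k\le D/8$. ∎

### 4.3. A local limit theorem

For $j=k-1-b$ put $\tilde\varphi_j=\gamma\cdot\big(h_j+\sum_{a\le L}R_{ba}h_{k-1+a}\big)$. Then
$$\tilde\Psi:=\det\big[\tilde\varphi_{k-j}(x_i)/\sqrt{\gamma(x_i)}\big]_{i,j=1}^k=\sum_{\nu_1\le L}R_\nu\Psi_\nu .$$

**Proposition 4.3.** *We have $\sum_x|P-\Psi\tilde\Psi|\le C_Te^{-cD}$ and $\|\tilde\Psi-\Psi\|\le C_T\mathcal E$.*

*Proof.* The second claim follows from Lemma 2.1, (2.2) and Proposition 4.1.

The function $2\pi\sigma\varphi_j(x)$ is the integral of $\hat\varphi_j(\mathbf i\theta)e^{-\mathbf i\theta x}$ over $|\theta|\le\pi\sigma$. The function $2\pi\sigma\tilde\varphi_j(x)$ is the same integral over $\mathbb R$, with (3.9) truncated at $a=L$. Their difference has three parts.

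- On $|\theta|\le3\sqrt L$ the integrands differ by at most $C_Te^{-L}$. This follows from Proposition 4.1 and $e^{-\theta^2/2}|\theta|^{k-1}\le\sqrt{(k-1)!}$.
- By Cauchy–Schwarz, the truncated integrand is at most $C_Te^{-\theta^2/2}\big(\sum_{i\le2L}\theta^{2i}/i!\big)^{1/2}\le C_T4^Le^{-3\theta^2/8}$. Its integral over $|\theta|\ge3\sqrt L$ is at most $C_Te^{-L}$.
- Since $|\Pi_b(\zeta)|\le C_TC^k(1+|\zeta|)^k$, Lemma 4.2 bounds the integral of $|\hat\varphi_j|$ over $3\sqrt L\le|\theta|\le\pi\sigma$ by $C_TD(CD/k)^{k/2}e^{-cD}$.

For small $\varepsilon$ we conclude that $\sigma|\varphi_j-\tilde\varphi_j|\le e^{-c_2D}$ on $\mathbb L$, with $c_2>0$ absolute.

Let $J=\{x\in\mathbb L:x^2\le c_2D\}$. The last bound and (2.1) give
$$\|1_J(\varphi_j-\tilde\varphi_j)/\sqrt\gamma\|\le e^{-cD},\qquad \|1_{J^c}h_j\sqrt\gamma\|\le e^{-cD}.$$
By Lemma 2.1 and $\|R\|\le C_T$, any product of distinct norms $\|\tilde\varphi_j/\sqrt\gamma\|$ or $\|h_j\sqrt\gamma\|$ is at most $C_T$. Replace the columns of each determinant one at a time and apply Hadamard's inequality. By (3.10) and Cauchy–Schwarz,
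$$\sum_{x\in J^k}|P-\Psi\tilde\Psi|+\sum_{x\notin J^k}|\Psi\tilde\Psi|\le C_Tke^{-cD}.$$
Finally, $\sum P=1$ and $\sum\Psi\tilde\Psi=1+O_T(e^{-\sigma^2})$. So the $P$-mass outside $J^k$ obeys the same bound. ∎

## 5. GUE in random tilings

### 5.1. Linear statistics

Define polynomials $\mathcal C_r$ by $\mathcal C_r(z+z^{-1})=z^r+z^{-r}$. Let $Z_r$ be $\sum_i\mathcal C_r(x_i/\sqrt k)$ minus its mean under the continuous GUE. For $l\le n$ put $\Theta_l^2=\sum_{r\le l}rg_r^2$. If $\Theta_l>0$, put
$$\phi_r=g_r/\Theta_l\quad(r\le l),\qquad Z=\sum_{r\le l}\phi_rZ_r .$$
Let $\beta=\max(1,\sup_r|g_r|^{1/r})$, and let $\mathcal N$ be a standard normal variable.

**Lemma 5.1.** *Fix $j$ and let $jl\le k/4$. Then*
$$\mathbb E_QZ^j=\mathbb E\mathcal N^j+O(C_j^l/k),\qquad \mathbb E_PZ^j=\partial_u^j\Big[e^{u^2/2+u\Theta_l}\big(1+e(u)\big)\Big]_{u=0}+O\big((C_j\beta)^{jl}/k\big),$$
*where $e$ is analytic, $e(0)=0$, and $|e(u)|\le Ck\eta$ for $|u|\le1$. If $j=1$ and $\Theta\le T$, the last error term is $O_T(\mathcal EC^l/k)$.*

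*Proof.* We have $xh_i=\sqrt{i+1}\,h_{i+1}+\sqrt i\,h_{i-1}$. So multiplication by $\mathcal C_r(x/\sqrt k)$ has bandwidth $r$ in the basis $h_i$. Its entries with indices within $jl$ of $k$ are $1_{|i-i'|=r}+O(C^rjl/k)$.

Multiplication of $\Psi_\nu$ by $\sum_i\mathcal C_r(x_i/\sqrt k)$ acts on one index $\nu_i+k-i$ at a time. An index can move only to a vacant place, so only indices within $|\nu|+r$ of $k$ move. After centering, the diagonal coefficient is a signed sum of at most $2|\nu|$ diagonal entries near $k$.

By the Murnaghan–Nakayama rule, moving one index by $\pm r$ is the action of $p_r+p_r^\perp$ on $s_\nu$. With $\hat Z=\sum\phi_r(p_r+p_r^\perp)$ and the Hall inner product, we obtain
$$Z^j=\sum_{|\nu|\le jl}\big(\langle\hat Z^j1,s_\nu\rangle+O(C_j^l/k)\big)H_\nu ,\tag{5.1}$$
and all coefficients are $O(C_j^l)$. Since $\sum r\phi_r^2=1$, we have $e^{u\hat Z}1=e^{u^2/2}\exp(u\sum\phi_rp_r)$. Lemma 2.1 now gives the formula for $Q$.

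For $P$, the bound $|e_i^\pm|\le3(2\beta)^i$ and (3.8) give $|G_{ba}|\le(C\beta)^{a+b}$. The minor $G_\nu$ has order at most $\sqrt{|\nu|}$, so $|G_\nu|\le(C\beta)^{|\nu|}$. By (3.10), (3.11) and (5.1), $\mathbb E_PZ^j$ equals $\langle\hat Z^j1,\tau\rangle$ up to the stated error. Moreover,
$$\langle e^{u\hat Z}1,\tau\rangle=e^{u^2/2+u\Theta_l}\sum_\nu\Gamma_\nu s_\nu[u\phi].$$
The Cauchy identity gives $|s_\nu[u\phi]|\le e^{1/2}$ for $|u|\le1$, and (2.2) gives $\sum_{\nu\ne\varnothing}|\Gamma_\nu|\le Ck\eta$. This is the bound on $e(u)$.

For $j=1$ the term $\nu=\varnothing$ is absent from (5.1). If $\Theta\le T$, then $|G_\nu|\le C_T\mathcal E$ for the other $\nu$, by Proposition 4.1 and (2.2). ∎

**Lemma 5.2.** *For every $\alpha>0$ there are $T,\varepsilon_0>0$ such that $\Theta\ge T$ and $\varepsilon\le\varepsilon_0$ imply $d\ge1-\alpha$.*

*Proof.* Since $\Theta\le Ck\varepsilon$, $k$ is large. If $\beta^n\le k^{1/10}$, take $l=n$. Then $\Theta_l\ge\Theta-1$ by (4.1). Otherwise (4.1) shows that $\beta=|g_l|^{1/l}$ for some $l\le n$. Take this $l$. Then $\Theta_l\ge\beta^l\ge k^{1/(10n)}$, which is large when $k$ and $1/\varepsilon$ are large.

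In both cases $\Theta_l$ is large and $\beta^l\le k^{1/10}\Theta_l$. Lemma 5.1 gives
$$\mathbb E_P(Z/\Theta_l-1)^2=O(k^{-1/2}+\Theta_l^{-1}),\qquad \mathbb E_Q(Z/\Theta_l)^2=O(\Theta_l^{-2}).$$
Apply Chebyshev's inequality to the event $Z>\Theta_l/2$. ∎

We also need the statistic $Z_1=\sum x_i/\sqrt k$. By the symmetry of $s_\lambda$, the $N$ increments $|\kappa^j|-|\kappa^{j-1}|$ are exchangeable. They have variance $v$ and a constant sum. Hence, for $2\le k\le\min(N,v)$,
$$\mathbb E_PZ_1^2=\frac v{\sigma^2}\cdot\frac{N-k}{N-1}\le1-ck\eta .\tag{5.2}$$
Under the continuous GUE, $Z_1$ is standard normal.

### 5.2. Proof of Theorem 1.1(1)

Fix $T$ from Lemma 5.2 with $\alpha=\frac12$. We may assume $\Theta\le T$, and constants depending on $T$ are now absolute. Proposition 4.3 and Lemma 2.1 give $d\le C\mathcal E+Ce^{-cD}$. This is at most $C\mathcal E$ by (4.1).

For the lower bound, let $Y$ be a linear combination of the $H_\nu$ with $1\le|\nu|\le L$, and suppose $\mathbb E_QY^4\le C$. By (3.10) and Lemma 2.1,
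$$\mathbb E_PY=\langle\tilde\Psi-\Psi,Y\Psi\rangle+O(e^{-\sigma^2}).$$
Hölder's inequality and Proposition 4.3 give
$$|\langle\tilde\Psi-\Psi,Y\Psi\rangle|\le\Big(\sum|\Psi\tilde\Psi-\Psi^2|\Big)^{1/2}\|\tilde\Psi-\Psi\|^{1/2}\Big(\sum Y^4\Psi^2\Big)^{1/4}\le C\sqrt{\mathcal E(d+e^{-cD})}.$$
Since $\mathcal E\ge cD^{-2}$ and $D$ is large, it suffices to find such a $Y$ with $|\mathbb E_PY|\ge c\mathcal E$. Let $k_0$ be a large constant. One of the following choices works.

- For $Y=Z_1^2-1$, (5.2) gives $|\mathbb E_PY|\ge ck\eta$.
- If $k<k_0$, then (3.6) gives $\Theta\le C(|g_3|+|g_4|+|g_5|+\eta)$. For $Y=H_{(r)}$ with $r\in\{3,4,5\}$, (3.8) and (3.10) give $|\mathbb E_PY|\ge|g_r|$.
- If $k\ge k_0$, then (3.6) and (4.1) give $\Theta\le C(\Theta_n+\eta)$. For $Y=Z$ with $l=n$, Lemma 5.1 gives $\mathbb E_PY=\Theta_n+O(k\eta+k^{-1/2}\mathcal E)$.

The fourth moments are bounded by Lemma 2.1 in the first two cases and by Lemma 5.1 in the third. ∎

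### 5.3. Proof of Theorem 1.1(2)

Note that $k\eta\to0$. Passing to a subsequence, assume $\Theta\to\theta\in[0,\infty]$. Part (1) covers $\theta=0$, and Lemma 5.2 covers $\theta=\infty$.

Let $0<\theta<\infty$. Then $k\to\infty$, $\beta$ is bounded, $n=o(\ln k)$ and $\Theta_n\to\theta$. By Lemma 5.1 with $l=n$ and the method of moments, $Z$ converges in law to $\mathcal N$ under $Q$, and to $\mathcal N+\theta$ under $P$.

Proposition 4.1 gives $\|R-G^0\|\to0$ on the columns $a\le L$. By (2.2), Lemma 2.1 and the Cauchy identity, $\limsup\|\tilde\Psi\|^2\le e^{\theta^2}$.

Put $\Lambda=e^{\theta\mathcal N-\theta^2/2}$, so that $\mathbb E\Lambda^2=e^{\theta^2}$. For bounded continuous $u$, Proposition 4.3 gives
$$\limsup\|\tilde\Psi-u(Z)\Psi\|^2\le e^{\theta^2}-2\mathbb Eu(\mathcal N+\theta)+\mathbb Eu(\mathcal N)^2=\mathbb E\big(\Lambda-u(\mathcal N)\big)^2 .$$
The right side can be made arbitrarily small. Since $2d=\sum|\Psi\tilde\Psi-\Psi^2|+o(1)$, we conclude that $d\to\frac12\mathbb E|\Lambda-1|=\operatorname{erf}(\theta/\sqrt8)$. ∎

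### 5.4. Proof of Proposition 1.2

Here $v$ is large. Lemma 2.1 gives $\mathbb E_QZ_1^2=1+O(e^{-\sigma^2})$ and $\mathbb E_QZ_1^4\le C$. By (5.2) and Cauchy–Schwarz,
$$ck\eta\le\sum Z_1^2(Q-P)_+\le C\sqrt d .$$

For the second bound we may assume $k\ge10^4D$, so that $A/N=\sqrt{v/D}\ge100$. By reflection we may assume $A=\mu_1$. Outside an event of probability $100/k$ we have $|\kappa_1^1-m|\le\sqrt{kv}/10\le A/10$, and then $\lambda_1-\kappa_1^1\ge0.8A$.

Condition on $\kappa^1_1$ and on all $\kappa^j_i$ with $i\ge2$. Then $(\kappa_1^j)_j$ is a uniform weakly increasing sequence from $\kappa_1^1$ to $\lambda_1$, conditioned on the increasing event $\{\kappa_1^j\ge\kappa_2^{j+1}\text{ for all }j\}$. By the FKG inequality it stochastically dominates the unconditioned sequence.

For the latter, $\kappa_1^k-\kappa^1_1$ is beta-binomial. Its mean is $\bar n=(\lambda_1-\kappa_1^1)\frac{k-1}{N-1}\ge0.4kA/N$, and its variance is at most $\bar n+\bar n^2/(k-1)$. So it exceeds $\bar n/2\ge20\sqrt{kv}$ with probability at least $1-C/k$.

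Therefore $P(x_1\ge10\sqrt k)\ge1-C/k$. On the other hand, Lemma 2.1 and (2.1) give
$$Q(x_1\ge10\sqrt k)\le C\sum_{j<k}\ \sum_{x\ge10\sqrt k}h_j(x)^2\gamma(x)\le Ce^{-k}.$$
Since $D\ge1/4$, the claim follows. ∎

### 5.5. Proofs of the corollaries

*Proof of Corollary 1.3.* If $k\le cD$, then $\Theta+k\eta\le Ck\varepsilon$, and Theorem 1.1 gives the bound on $d$. Otherwise the bound is trivial.

Under (a) we have $d\to0$ and $\sigma\to\infty$. The measure $Q$ converges weakly to the GUE-corners law, by convergence of Riemann sums. This gives (b), and (b) implies (c).

Assume (c) and take $k=1$. Since $\kappa_1^1$ is an integer, the normalizing scale tends to infinity, so $v\to\infty$. By Proposition 3.3, each moment of $\xi$ is bounded. Every subsequential limit of $\xi$ therefore has mean $0$ and variance $1$, and it is normal by convergence of types. Thus $g_4\to0$, and (3.6) gives $D\to\infty$. ∎

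*Proof of Corollary 1.4.* Let $m_j$ be the central moments of $f(U)+\frac12-U$. By (1.1), $p_j(\mu)/N^{j+1}=m_j+o(N^{-1/2})$.

Divide (3.5) by $\Phi_M$ and induct on the power of $y$. For $M=N+O(1)$, each Taylor coefficient of $\Phi_{M-1}/\Phi_M$ is then within $o(N^{-1/2})$ of that of the solution of
$$q=1+\sum_{j\ge2}m_j(y/q)^j .$$
This is the moment–cumulant relation, so the coefficients of the solution are the free cumulants. Now use $y(\ln\Phi_{N-1})'=(N-1)(\Phi_{N-2}/\Phi_{N-1}-1)$, and subtract the case $\lambda=0$. By (3.3), $\sigma^2\sim\varkappa_2N$ and, for fixed $j\ge3$,
$$g_j=\frac{k^{j/2}}{\sigma^j}\Big(\frac{N\varkappa_j}j+o(\sqrt N)+(k-1)b_j\Big),\qquad \sum_j b_jy^j=\ln\frac{\sinh(y/2)}{y/2}=\frac{y^2}{24}-\frac{y^4}{2880}+\cdots$$

If $s<\infty$, then $\sum_{j>r}jg_j^2\to0$ by (3.6). The only other terms that survive are $g_r$ and, when $r=6$, $g_4\to-s^3/(2880\varkappa_2^2)$. So $\Theta^2\to Ks^r$. If $s=\infty$, then $|g_r|\to\infty$ when $r\le5$, and $|g_4|\to\infty$ when $r=6$. Apply Theorem 1.1(2).

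It remains to realize each $r$. The vectors of the first five moments of step densities on $[-2,2]$ bounded by $1$ form a convex set. Multiplying the semicircle density by polynomials close to $1$ shows that the closure of this set contains a neighbourhood of the semicircle's vector. By convexity, so does the set itself.

Dilation by $S$ multiplies the $j$th free cumulant by $S^j$. Taking $S$ large, we obtain any prescribed $(\varkappa_3,\varkappa_4,\varkappa_5)$ with a step density bounded by $1$. Its decreasing quantile function is $f(t)+\frac12-t$ with $f$ nonconstant, piecewise linear and weakly decreasing. Then $\lambda_i=\lfloor Nf(i/N)\rfloor$ satisfies (1.1). ∎
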